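\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\tp}{^{\mathsf t}}

\begin{document}
\title{Perspectives on Time-Reversal Violation without $CPT$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I determine when the decay-time distributions of entangled neutral mesons prove that time-reversal invariance is violated, without assuming $CPT$ symmetry, the absence of wrong-sign decays, orthogonal tags, known efficiencies, or a complete list of decay modes. Three $T$-even decay classes define one measurable number that gives a necessary and sufficient criterion. Two classes never suffice. A companion inequality, $a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12}\le0$, requires only counting which decay comes first. Published $B$-factory coefficients violate both conditions.
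\end{abstract}

\section*{Historical Prologue}

In his summary of the Heavy Quark 98 workshop, Quigg \cite{quigg} singled out the direct observation of $T$ violation in neutral kaons. KTeV had found a $T$-odd angular asymmetry in $K_L\to\pi^+\pi^-e^+e^-$, and CPLEAR had compared $\bar K^0\to K^0$ with $K^0\to\bar K^0$ \cite{cplear}. Both inferences need assumptions. The KTeV asymmetry can be reproduced by $T$-invariant dynamics that violate $CPT$ \cite{fake}. The CPLEAR asymmetry, as Quigg noted, is the desired one if semileptonic decays respect $CPT$ and the $\Delta S=\Delta Q$ rule; see also \cite{rouge}. The older Bell--Steinberger argument avoids $CPT$, but needs an accounting of every decay mode \cite{schubert}.

Ba\~nuls and Bernab\'eu proposed using entangled pairs \cite{banuls}. \textsc{BaBar} observed a large effect in this way \cite{babar}, and KLOE-2 has applied the method to kaons \cite{kloe}. Applebaum, Efrati, Grossman, Nir, and Soreq \cite{subtle}, working to first order in small parameters, found that the \textsc{BaBar} asymmetry is purely $T$-odd if there are no wrong-sign decays and no $CPT$ violation in strangeness-changing decays; see also \cite{genuine}. They knew of no way to bound the second effect experimentally. The work closest to mine is by Bernab\'eu, Botella, and Nebot \cite{bbn}, who removed the need for orthogonal tags. Their observables require absolutely normalized transition probabilities, and hence partial widths and efficiencies.

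These works give conditions under which a chosen asymmetry signals $T$ violation. Here I ask whether \emph{any} $T$-invariant model can reproduce a given set of distributions. The new results are the counting inequality (\ref{ineq}), the complete criterion (\ref{crit}) with its working form (\ref{kappas}), and a proof that the remaining hypothesis on the decay modes cannot be dropped. None of them involves an expansion in small parameters.

\section*{Correlated Decays}

\subsection*{Phenomenology}

I use the standard two-state description \cite{loy}. In the flavor basis a neutral meson evolves with
\begin{equation}
V(t)=e^{-iHt},\qquad H=M-\tfrac i2\Gamma,\qquad M=M^\dagger,\quad\Gamma\ge0 .
\end{equation}
The eigenvalues $\mu_\pm=m_\pm-i\Gamma_\pm/2$ are distinct, have $\Gamma_\pm>0$, and are regarded as known. Write $\Delta m=m_--m_+$, $\Delta\Gamma=\Gamma_--\Gamma_+$, and $\bar\Gamma=(\Gamma_++\Gamma_-)/2$. No other restriction is placed on $H$.

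A final state $n$ has a row vector $\mathcal A_n$ of two decay amplitudes. A \emph{class} $f$ of final states, accepted with efficiencies $\epsilon_n$, is described by
\begin{equation}
E_f=\sum_{n\in f}\epsilon_n\,\mathcal A_n^\dagger\mathcal A_n\ge0 .
\end{equation}
The observed classes need not add up to $\Gamma$, so unseen decays are allowed.

The pair from a $\phi$ or $\Upsilon(4S)$ is in the antisymmetric state, which $V\otimes V$ merely multiplies by $\det V$. The amplitude for a decay to $n$, followed a time $t$ later by a decay to $n'$, is therefore proportional to $\mathcal A_{n'}V(t)J\mathcal A_n\tp$. Here $J=i\sigma_y$ and $\mathsf t$ denotes the transpose. Squaring and summing gives the rate for $f$ first and $g$ second,
\begin{equation}
I_{fg}(t)=\Tr\big[E_g\,V(t)\,\tilde E_f\,V(t)^\dagger\big],\qquad
\tilde E\equiv JE\tp J\tp=(\Tr E)\,\mathbf 1-E .
\label{rate}
\end{equation}
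The tilde is the adjugate of a $2\times2$ matrix. It is linear, preserves traces, and reverses products. By \emph{the data} I mean the functions $I_{fg}(t)$, $t\ge0$, up to an unknown overall factor.

\subsection*{$T$-Even Classes}

Choose the phases of the flavor states so that $T$ acts as complex conjugation. Invariance under $T$ makes $M$ and $\Gamma$ real, so that $H\tp=H$. Call a class \emph{$T$-even} if $T$ invariance also makes $E_f$ real.

Watson's argument \cite{watson} supplies such classes. To first order in the weak interaction $H_w$, the matrix $E_f$ is proportional to the restriction of $H_w\Pi_f\,\delta(H_0-m)H_w$ to the two flavor states. Here $H_0$ contains the strong and electromagnetic interactions, and $\Pi_f$ projects on the class. If the class is defined by $T$-even quantum numbers that $H_0$ conserves, every factor commutes with $T$, and $E_f$ is real.

The inclusive semileptonic classes $\ell^+$ and $\ell^-$ are of this kind, however large their wrong-sign or $CPT$-violating amplitudes. So is the class of neutrinoless, even-parity kaon decays, which in practice is $\pi\pi(\gamma)$ summed over charges. The acceptance must be uniform, or corrected, over states that rescatter into one another. Mixtures of $T$-even classes are $T$-even, so mistagging is harmless.

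The channel $B\to\psi K_S$ is $T$-even if its $B^0$ and $\bar B^0$ amplitudes share one rescattering phase. Their moduli are arbitrary. In the notation of \cite{subtle}, this asks only that the imaginary part of the $CPT$-violating parameter $\theta_{\psi K_S}$ vanish.

A \emph{$T$-invariant model} will mean a symmetric $H$, with $\Gamma\ge0$ and the known eigenvalues, together with real $E_f$ for the $T$-even classes.

\subsection*{The Cyclic Sum Rule}

In a $T$-invariant model $V\tp=V$. Transposing inside the trace shows that $\Tr[E_gVE_fV^\dagger]$ is symmetric in $f$ and $g$. With $\gamma_f=\Tr E_f$ and $u_f=\Tr[E_fVV^\dagger]$, Eq.~(\ref{rate}) gives
\[
D_{fg}(t)\equiv I_{fg}(t)-I_{gf}(t)=\gamma_fu_g(t)-\gamma_gu_f(t).
\]
Any three $T$-even classes therefore obey
\begin{equation}
\gamma_1D_{23}(t)+\gamma_2D_{31}(t)+\gamma_3D_{12}(t)=0 .
\label{sum}
\end{equation}
For single channels this is the cyclic combination of Bernab\'eu, Botella, and Nebot \cite[Eq.~(13)]{bbn}.

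The sum rule needs the $\gamma_f$. If they are unknown, it says only that the three $D$'s cannot share a sign. For $(\ell^+,\ell^-,\psi K_S)$ the standard model has $D_{12}=0$, on the edge of the allowed region, so no measurement of finite precision could use that statement. The inequality that follows opens a finite gap.

\section*{Which Decay Comes First?}

\subsection*{A Counting Inequality}

Let $N_{fg}=\int_0^\infty I_{fg}\,dt$ count the events in which $f$ precedes $g$. For any bounded real weight $k(t)$, define
\begin{equation}
a_{fg}=\frac{\int_0^\infty k(t)D_{fg}(t)\,dt}{N_{fg}+N_{gf}} ,
\end{equation}
assuming that the denominators do not vanish. For $k=1$ this is the ordering asymmetry $(N_{fg}-N_{gf})/(N_{fg}+N_{gf})$.

\medskip\noindent\textbf{Result 1.} \emph{In every $T$-invariant model, any three $T$-even classes satisfy}
\begin{equation}
\boxed{\,a_{12}a_{23}+a_{23}a_{31}+a_{31}a_{12}\le0\,}
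\label{ineq}
\end{equation}

To prove it, let $w_1,w_2,w_3$ be the numerators of $a_{23},a_{31},a_{12}$, and put $W=\sum_fw_fE_f$. The sum rule says that $\Tr W=0$, so $\tilde W=-W$. Define the Hermitian matrix
\[
\Omega=\int_0^\infty VWV^\dagger\,dt .
\]
Integrating the time derivative of $VWV^\dagger$ gives $W=i(H\Omega-\Omega H^\dagger)$. Since $i(H-H^\dagger)=\Gamma$,
\begin{equation}
\sum_{f,g}w_fw_gN_{fg}=-\Tr(W\Omega)=-\Tr(\Gamma\Omega^2)\le0 .
\label{quad}
\end{equation}
The diagonal terms $w_f^2N_{ff}$ are nonnegative, so the off-diagonal terms have a nonpositive sum. Writing $n_{fg}=N_{fg}+N_{gf}$, that sum is
\[
w_1w_2n_{12}+w_2w_3n_{23}+w_3w_1n_{31}
=n_{12}n_{23}n_{31}\,(a_{23}a_{31}+a_{31}a_{12}+a_{12}a_{23}).
\]
This proves (\ref{ineq}).

The inequality is a quantitative law of transitivity. If class 1 tends to precede 3, and 3 tends to precede 2, then 1 must tend to precede 2:
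\begin{equation}
a_{13},\,a_{32}>0\quad\Longrightarrow\quad a_{12}\ge\frac{a_{13}\,a_{32}}{a_{13}+a_{32}} .
\label{trans}
\end{equation}

The test needs little calibration. Each asymmetry is a ratio within one sample, so the efficiencies of the samples cancel. Mistags need not be unfolded, provided each class is defined in the same way in both samples where it appears. Nor need a time resolution common to the three samples be unfolded. If the order is misjudged with probability $r(t)$, the raw counts give $a_{fg}$ with $k=1-2r$.

\subsection*{The Cone Cannot Be Narrowed}

Take $M\propto\mathbf 1$, $\Gamma=\mathbf 1+\delta\,\sigma_z$, and $\mathcal A_f=(\cos\alpha_f,\sin\alpha_f)$. These models are $T$-invariant. They have $\int u_f\,dt=1-\delta\cos2\alpha_f+O(\delta^2)$ and $N_{fg}=\sin^2(\alpha_f-\alpha_g)+O(\delta)$. For $k=1$,
\[
a_{fg}=-\delta\,b_{fg}+O(\delta^2),\qquad b_{fg}=\frac{\tan\alpha_f+\tan\alpha_g}{\tan\alpha_f-\tan\alpha_g}.
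\]
Given three numbers $b_{12},b_{23},b_{31}\ne\pm1$, the equations $\tan\alpha_f/\tan\alpha_g=(b_{fg}+1)/(b_{fg}-1)$ can be solved exactly when $\prod(b+1)=\prod(b-1)$. That condition is $b_{12}b_{23}+b_{23}b_{31}+b_{31}b_{12}=-1$. Thus $T$-invariant models approach every direction in the cone (\ref{ineq}), and no smaller closed cone contains them all.

\section*{A Complete Criterion}

\subsection*{One Number Decides}

Take three classes whose $3\times3$ matrix $I(0)$ is invertible, and let $v_\pm=e^{-i\mu_\pm t}$.

\medskip\noindent\textbf{Result 2.} \emph{Whether or not $T$ is conserved, there is a real constant $\kappa$ such that}
\begin{equation}
\Tr\big[I(t)I(0)^{-1}\big]=|v_+|^2+|v_-|^2+\Real(v_+v_-^*)+\kappa\,|v_+-v_-|^2 .
\label{theta}
\end{equation}
\emph{If the classes are $T$-even, a $T$-invariant model can reproduce the data only if}
\begin{equation}
\boxed{\,0\le\kappa\le\kappa_{\max}\equiv\frac{2\,\Gamma_+\Gamma_-}{4\Delta m^2+\Delta\Gamma^2}\,}
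\label{crit}
\end{equation}
\emph{Conversely, if $0<\kappa<\kappa_{\max}$, a $T$-invariant model reproduces all nine distributions exactly. At the endpoints, $T$-invariant models reproduce them to any desired accuracy.}
\medskip

The efficiencies of the classes cancel in (\ref{theta}). The proof has four steps. Its first exploits a freedom familiar from gate-set and spectral tomography \cite{gst}. Related ambiguities in meson decays were studied by Lavoura and Silva \cite{ls}.

\paragraph{Making the classes real.}
For any invertible matrix $G$, the replacement
\begin{equation}
H\to GHG^{-1},\qquad E_f\to(G^{-1})^\dagger E_f\,G^{-1}
\label{gauge}
\end{equation}
sends $\tilde E_f$ to $|\det G|^{-2}G\tilde E_fG^\dagger$. It multiplies every $I_{fg}$ by $|\det G|^{-2}$, and so preserves the data. It also preserves the eigenvalues of $H$ and the positivity of $E_f$. It need not preserve $\Gamma\ge0$, which I check at the end.

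Because $I(0)$ is invertible, the $E_f$ are linearly independent. Their sum is positive definite, since a common null vector would make them proportional. Hermitian $2\times2$ matrices form a four-dimensional space, so some Hermitian $\Sigma\ne0$ has $\Tr(\Sigma E_f)=0$ for all three classes. Being orthogonal to a positive definite matrix, $\Sigma$ has eigenvalues of both signs. Hence $G\Sigma G^\dagger=\sigma_y$ for some $G$. After (\ref{gauge}) we have $\Tr(\sigma_yE_f)=0$, so the $E_f$ form a basis of the real symmetric matrices.

\paragraph{Identifying $\kappa$.}
In this frame write $V=v_+P+v_-(\mathbf 1-P)$, with spectral projector
\[
P=\tfrac12\mathbf 1+X+iY,\qquad X,Y\text{ real and traceless},
\]
and define $\kappa=\Tr Y^2$. The square of a traceless $2\times2$ matrix is a multiple of $\mathbf 1$, so $P^2=P$ gives
\begin{equation}
Y^2=\tfrac12\kappa\,\mathbf 1,\qquad X^2=(\tfrac14+\tfrac12\kappa)\,\mathbf 1,\qquad XY+YX=0 .
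\label{alg}
\end{equation}
It follows that $\Tr(PP^*)=1+2\kappa$, where the star conjugates each entry.

Consider the map $Z\mapsto\Real(VZV^\dagger)$ on real symmetric matrices. If it sends $\tilde E_f$ to $\sum_hL_{fh}\tilde E_h$, then (\ref{rate}) reads $I(t)=L\,I(0)$. The left side of (\ref{theta}) is therefore the trace of this map. An orthonormal basis $e^{(\nu)}$ of the real symmetric matrices obeys $\sum_\nu e^{(\nu)}_{ij}e^{(\nu)}_{kl}=\frac12(\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl})$. Hence
\[
\Tr L=\sum_\nu\Tr\big[e^{(\nu)}Ve^{(\nu)}V^\dagger\big]=\tfrac12\big(|\Tr V|^2+\Tr VV^*\big).
\]
Inserting $\Tr V=v_++v_-$ and $\Tr VV^*=|v_+|^2+|v_-|^2+2\kappa|v_+-v_-|^2$ gives (\ref{theta}). In particular, the data fix $\kappa$.

\paragraph{Necessity.}
In a $T$-invariant model the classes are already real, and $P\tp=P$. If $\chi$ is the overlap of the normalized eigenvectors of $H$, then
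\begin{equation}
1+2\kappa=\Tr(PP^\dagger)=\frac1{1-|\chi|^2},
\label{overlap}
\end{equation}
so $\kappa\ge0$. The matrix of $\Gamma$ between the eigenvectors has diagonal elements $\Gamma_\pm$ and off-diagonal element $i(\mu_--\mu_+^*)\chi$. Thus $\Gamma\ge0$ is equivalent to the Lee--Wolfenstein bound \cite{lw},
\begin{equation}
|\chi|^2\le\frac{\Gamma_+\Gamma_-}{\Delta m^2+\bar\Gamma^2},
\label{lw}
\end{equation}
and $\Gamma>0$ to its strict form. By (\ref{overlap}), this bound is $\kappa\le\kappa_{\max}$.

\paragraph{Sufficiency.}
Let $\kappa\ge0$. A real $G$ keeps the classes real. By (\ref{alg}), $X$ has distinct real eigenvalues, so a real $G$ brings it to $(\frac14+\frac12\kappa)^{1/2}\sigma_z$. Then $Y$, which anticommutes with $X$, is off-diagonal, with $Y_{12}Y_{21}=\kappa/2$.

If $\kappa>0$, these two entries have the same sign, and a real diagonal $G$ makes them equal. Now $P$ is symmetric, and so is $H$. If also $\kappa<\kappa_{\max}$, then (\ref{overlap}) and (\ref{lw}) give $\Gamma>0$. A common rescaling of the $E_f$ ensures $\sum_fE_f\le\Gamma$. The remainder is real and nonnegative, and can be assigned to unobserved decays. This is the required model.

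At either endpoint, an arbitrarily small change of $Y_{12}$ and $Y_{21}$, with $X$ rescaled to maintain (\ref{alg}), moves $\kappa$ into the open interval. The distributions change by an arbitrarily small amount, uniformly in $t$. This completes the proof.

\subsection*{Reading $\kappa$ from Three Distributions}

Equation (\ref{theta}) involves rare samples such as $(\psi K_S,\psi K_S)$. They can be avoided. Suppose $\Delta m\ne0$, let $I^s_{fg}$ be the coefficient of $e^{-\bar\Gamma t}\sin\Delta m\,t$ in $I_{fg}(t)$, and put $s_{fg}=I^s_{fg}/I_{fg}(0)$. \emph{If each $E_f$ has rank one, then}
\begin{equation}
\boxed{\,\kappa=-\tfrac12\,(s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12})\,}
\label{kappas}
\end{equation}

To see this, note that the sine term in $VZV^\dagger$ has coefficient $i(PZ-ZP^\dagger)$. Its real part is $-(YZ+ZY\tp)$. On symmetric matrices this map has eigenvalues $0$ and $\pm\sqrt{2\kappa}$, so
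\[
\det\big(I^s-\lambda I(0)\big)=-\lambda(\lambda^2-2\kappa)\det I(0).
\]
The matrix $I^s_{fg}=-\Tr[E_g(Y\tilde E_f+\tilde E_fY\tp)]$ is antisymmetric, as one finds by taking adjugates and using $\tilde Y=-Y$. The matrix $I(0)$ is symmetric, with diagonal elements $2\det E_f=0$. Direct expansion then gives
\[
\det\big(I^s-\lambda I(0)\big)=-\lambda\,(\lambda^2+s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12})\det I(0),
\]
and (\ref{kappas}) follows.

For $T$-even classes of any rank, $T$ invariance still requires
\begin{equation}
s_{12}s_{23}+s_{23}s_{31}+s_{31}s_{12}\le0 .
\label{sineq}
\end{equation}
Indeed, the sine term of (\ref{sum}) gives $\Tr W=0$ for $w=(I^s_{23},I^s_{31},I^s_{12})$. The proof of Result 1 then applies with $\sum w_fw_gI_{fg}(0)=-\Tr W^2\le0$ in place of (\ref{quad}).

\subsection*{Two Are Never Enough}

\noindent\textbf{Result 3.} \emph{Suppose that any finite number of classes is observed, but at most two are required to be $T$-even. Then $T$-invariant models reproduce all the data to any desired accuracy.}
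\medskip

Let the row vector $\xi$ be the left eigenvector of $H$ belonging to $\mu_+$. Choose three independent nonnegative matrices whose span contains $E_1$, $E_2$, and $\xi^\dagger\xi$, and make them real as above. Then $\xi$ can be taken real. If $\zeta$ is the right eigenvector, $P=\zeta\xi/(\xi\zeta)$, and
\[
1+2\kappa=\Tr(PP^*)=\frac{|\xi\zeta^*|^2}{|\xi\zeta|^2}=1 .
\]
So $\kappa=0$, and the endpoint construction applies. The other classes are carried along by (\ref{gauge}). Their matrices $E_h$ may be complex, which is permitted because they need not be $T$-even. Their time-reversed partners, with matrices $E_h^*$, fit among the unobserved decays after a common rescaling. This proves the result.

Result 3 explains the difficulty met in \cite{subtle}. If only $\ell^+$ and $\ell^-$ are known to be $T$-even, no function of the data can establish $T$ violation, however many hadronic channels are added. One needs a third $T$-even class, or information of another kind, such as absolute or single-meson rates.

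The classification for any number of $T$-even classes now follows from the dimension of the span of their matrices. In dimension two or less, Result 3 applies. In dimension three, the criterion (\ref{crit}) for any three independent classes decides, because the others are real combinations of them. In dimension four, signaled by $\operatorname{rank}I(0)=4$, the matrices cannot all be real, and $T$ is violated.

\section*{Beauty and Strangeness}

\subsection*{The $B$ System}

Take $(1,2,3)=(\ell^+,\ell^-,c\bar cK_S)$. For $\Delta\Gamma=0$ the distributions have the form
\[
e^{-\bar\Gamma t}\,(1+C\cos\Delta m\,t\pm S\sin\Delta m\,t),
\]
with the upper sign for $I_{fg}$ and the lower for $I_{gf}$. With $x=|\Delta m|/\bar\Gamma=0.77$, $\Delta m>0$, and $k=1$,
\[
a_{fg}=\frac{xS}{1+x^2+C},\qquad s_{fg}=\frac S{1+C}.
\]
For each pair involving $K_S$, I take the more precisely measured time order from Table I of \cite{babarcpt}. For opposite-sign dileptons, $C\simeq1$ and $|S|=2|\Imag z|$, with $\Imag z=(-13.9\pm7.3\pm3.2)\times10^{-3}$ \cite{dilepton}. Adding errors in quadrature gives the following values; the last row lists magnitudes.
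\[
\begin{array}{c|cccc}
fg & S & C & a_{fg} & s_{fg}\\ \hline
23 & -0.76\pm0.07 & \phantom{-}0.08\pm0.08 & -0.35\pm0.04 & -0.70\pm0.09\\
31 & -0.66\pm0.07 & -0.05\pm0.07 & -0.33\pm0.04 & -0.69\pm0.09\\
12 & 0.028\pm0.016 & 1 & 0.008\pm0.005 & 0.014\pm0.008
\end{array}
\]
By (\ref{trans}), $T$ invariance requires $a_{12}\ge0.170\pm0.014$, about twenty times the observed magnitude. Treating the classes as rank one, (\ref{kappas}) gives
\begin{equation}
\kappa=-0.24\pm0.05 .
\end{equation}
This lies outside the allowed range $0\le\kappa\le0.84$, and agrees with the standard-model value $-\frac12\sin^22\beta\approx-0.25$.

These numbers are an illustration, and I attach no significance level to them. I have ignored correlations. The published fits also correct for mistags, and the $K_S$ samples include nonleptonic tags. A dedicated test should use the same lepton selection in all three samples.

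\subsection*{The Kaon System}

For kaons, the classes $(\ell^+,\ell^-,\pi\pi)$ are all $T$-even by Watson's argument, so no hypothesis about rescattering phases remains. For single channels with amplitude ratios $r_f=A(K_L\to f)/A(K_S\to f)$, the rate is proportional to $|r_ge^{-i\mu_Lt}-r_fe^{-i\mu_St}|^2$. With $\Delta m=m_L-m_S$, this gives
\[
s_{fg}=\frac{2\Imag(r_fr_g^*)}{|r_f-r_g|^2}.
\]
Neglecting direct $CP$ violation, the standard model has $r=(1,-1,\varepsilon)$. It predicts $s_{12}=0$ and $s_{23}\simeq s_{31}\simeq2\Imag\varepsilon$, in violation of (\ref{sineq}). With these values of $s_{23}$ and $s_{31}$, a $T$-invariant world would need
\begin{equation}
s_{12}\lesssim-\Imag\varepsilon\approx-1.5\times10^{-3}.
\end{equation}
This sets the precision required at a $\phi$ factory. I know of no measurement that has reached it.

\section*{Summary Remarks}

Within two-state quantum mechanics for an antisymmetric pair, the decay-time distributions of three independent $T$-even classes exclude $T$ invariance if $\kappa$ lies outside the interval (\ref{crit}). If it lies inside, no analysis of those distributions at finite precision can exclude it. The inequality (\ref{ineq}) gives a test that needs only event counts. Both allow arbitrary $CPT$ violation in mixing and in semileptonic decay, wrong-sign decays, nonorthogonal tags, and unseen modes.

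For $B$ mesons the published coefficients lie well outside the $T$-invariant region. That conclusion rests on one hypothesis about the rescattering phase in $c\bar cK_S$, and Result 3 shows that some such hypothesis is unavoidable for these data. For kaons no such hypothesis is needed, and the measurement remains to be made.

\begin{thebibliography}{99}
\bibitem{quigg} C. Quigg, ``Perspectives on Heavy Quark 98,'' FERMILAB--CONF--98/390--T (1998).
\bibitem{cplear} A. Angelopoulos et al. (CPLEAR), Phys. Lett. B \textbf{444}, 43 (1998).
\bibitem{fake} I. I. Bigi and A. I. Sanda, hep-ph/9904484; J. Ellis and N. E. Mavromatos, hep-ph/9903386; H.-J. Gerber, Eur. Phys. J. C \textbf{35}, 195 (2004).
\bibitem{rouge} L. Alvarez-Gaum\'e, C. Kounnas, S. Lola, and P. Pavlopoulos, hep-ph/9812326; A. Roug\'e, hep-ph/9909205.
\bibitem{schubert} K. R. Schubert et al., Phys. Lett. B \textbf{31}, 662 (1970); K. R. Schubert, arXiv:1409.5998.
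\bibitem{banuls} M. C. Ba\~nuls and J. Bernab\'eu, Phys. Lett. B \textbf{464}, 117 (1999).
\bibitem{babar} J. P. Lees et al. (\textsc{BaBar}), Phys. Rev. Lett. \textbf{109}, 211801 (2012).
\bibitem{kloe} D. Babusci et al. (KLOE-2), arXiv:2211.12377.
\bibitem{subtle} E. Applebaum, A. Efrati, Y. Grossman, Y. Nir, and Y. Soreq, arXiv:1312.4164.
\bibitem{genuine} J. Bernab\'eu, F. J. Botella, and M. Nebot, arXiv:1605.03925.
\bibitem{bbn} J. Bernab\'eu, F. J. Botella, and M. Nebot, arXiv:1309.0439. This paper also lists types of channel whose filtered states are unchanged by $T$.
\bibitem{loy} T. D. Lee, R. Oehme, and C. N. Yang, Phys. Rev. \textbf{106}, 340 (1957).
\bibitem{watson} K. M. Watson, Phys. Rev. \textbf{95}, 228 (1954).
\bibitem{gst} S. T. Merkel et al., Phys. Rev. A \textbf{87}, 062119 (2013); J. Helsen, F. Battistel, and B. M. Terhal, npj Quantum Inf. \textbf{5}, 74 (2019). For tests of $T$ in unitary dynamics with trusted preparations and measurements, see Z. Liu et al., arXiv:2610.01555.
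\bibitem{ls} L. Lavoura and J. P. Silva, hep-ph/9902348.
\bibitem{lw} T. D. Lee and L. Wolfenstein, Phys. Rev. \textbf{138}, B1490 (1965).
\bibitem{babarcpt} J. P. Lees et al. (\textsc{BaBar}), arXiv:1605.04545.
\bibitem{dilepton} B. Aubert et al. (\textsc{BaBar}), Phys. Rev. Lett. \textbf{96}, 251802 (2006).
\end{thebibliography}
\end{document}
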